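\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\osc{\operatorname{osc}}
\newcommand\artanh{\operatorname{artanh}}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\eps{\varepsilon}
\newcommand\cc{\mathsf c}
\newcommand\cX{\mathcal X}
\newcommand\cK{\mathcal K}

\title[Greedy matching and the logarithmic cost]{Random matchings on the line:\\
The greedy algorithm, the sum of powers of its edge lengths,
and the logarithmic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
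\keywords{Greedy matching, stable matching, random assignment, concave cost,
generating function, singularity analysis, method of moments}
\subjclass[2020]{Primary: 60C05; Secondary: 60F05, 60G55, 90C27}

\begin{document}

\begin{abstract}
Match $n$ red and $n$ blue uniform random points of $[0,1]$ greedily, closest
pair first, and let $G_n(p)$ be the sum of the $p$th powers of the edge lengths.
Ottolini and Steinerberger conjectured that $\E G_n(p)=O(n^{1-p})$ for $p<1/2$.
They also asked for its general asymptotics, and for the exponent $p^*$ at which
the Dyck matching overtakes the greedy one. We settle all three questions. We
give two explicit terms of the mean for every $0<p\le1$, and we identify $p^*$ as
the unique root of an explicit equation; numerically, $p^*\approx0.801$. We also
find the exact law of the edge length in the two-colour stable matching of
Poisson processes on the line.

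The fluctuations of $G_n(p)$ have order $\sqrt n$ and a non-normal limit. The sum
of the logarithms of the edge lengths is instead asymptotically normal, with
variance asymptotic to an explicit multiple of $n\log n$. We prove a central
limit theorem on the same scale for the \emph{optimal} assignment with
logarithmic cost.

The proofs combine singularity analysis and the method of moments with a
deterministic stability estimate for partial matchings.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

Let $X_1,\dots,X_n$ (red) and $Y_1,\dots,Y_n$ (blue) be independent uniform
points of $[0,1]$. A matching of the red points to the blue ones, with edge
lengths $e_1,\dots,e_n$, has cost $\sum_i e_i^p$, where $0<p\le1$. The derivative
at $p=0$ is the \emph{logarithmic cost} $\sum_i\log e_i$. For such concave costs,
an optimal matching has nested edges on many scales \cite{McCann}. Its
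first-order asymptotics were found by Barthe and Bordenave \cite{BB} for
$p<\frac12$ and by Goldman and Trevisan \cite{GT} for $\frac12<p<1$. Two explicit
matchings have been proposed as models for it.

The \emph{Dyck matching} uses the walk that steps up at red points and down at
blue points. Each step away from $0$ is paired with the first later step that
undoes it. Denote its cost by $D_n(p)$.

\begin{theorem}[{\cite[Proposition 1, (31) and Corollary 1]{CDES}}]\label{TDyck}
As $n\to\infty$,
\[
\E D_n(p)\sim
\begin{cases}
\dfrac{\Gamma(\frac12-p)\Gamma(1+p)}{4^p\sqrt\pi\,\Gamma(2-p)}\,n^{1-p},&0<p<\frac12,\\[2ex]
\dfrac{1}{2\sqrt\pi}\sqrt n\log n,&p=\frac12,\\[2ex]
\dfrac{\Gamma(p-\frac12)}{4\Gamma(p+1)}\sqrt n,&\frac12<p\le1.
\end{cases}
\]
\end{theorem}

The \emph{greedy matching} joins the closest red--blue pair, removes it, and
repeats. It is also the Gale--Shapley stable matching when every point prefers
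closer partners. Denote its cost by $G_n(p)$, so that its logarithmic cost is
$G_n'(0)$. Ottolini and Steinerberger found numerically that it is very close to
optimal for small $p$, and they proved the following.

\begin{theorem}[{\cite[Corollary 1]{OS}}]
We have $\E G_n(p)=O(n^{1-p})$ for $0<p<\frac14$, and
$\E G_n(p)=O(n^{1-p/2})$ for $\frac14\le p<\frac12$.
\end{theorem}

Three questions are left open in \cite{OS}:
\begin{enumerate}
\item[(i)] Is $\E G_n(p)=O(n^{1-p})$ for all $p<\frac12$?
\item[(ii)] What is the analogue of Theorem~\ref{TDyck} for the greedy matching?
\item[(iii)] At which exponent $p^*$ does the Dyck matching become the better of the two?
\end{enumerate}
The closest earlier result for the infinite line is due to Holroyd, Pemantle,
Peres and Schramm \cite{HPPS}. They showed that the typical edge length $Z$ in the
stable matching of two Poisson processes of equal intensity satisfies
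$\P(Z>r)=O(r^{-1/2})$ and $\E Z^{1/2}=\infty$. Holroyd, Janson and W\"astlund
\cite{HJW} found the same moment threshold for minimal matchings with concave
power or logarithmic cost.

We answer (i)--(iii), and we then determine the fluctuations. Let $\gamma$ be
Euler's constant, $c_0:=e^{-\gamma/2}$, and $E_1(x):=\int_x^\infty e^{-t}\dd t/t$.
Define
\begin{equation}\label{rho}
\rho(x):=\exp\Bigl(-\int_0^x\frac{1-e^{-t}}{2t}\dd t\Bigr)=c_0x^{-1/2}e^{-E_1(x)/2},
\qquad \phi(x):=\sinh\bigl(\tfrac12E_1(x)\bigr).
\end{equation}
We need their Mellin transforms
\[
H(p):=\int_0^\infty x^{p-1}\rho(x)\dd x\quad(0<p<\tfrac12),\qquad
J(p):=\int_0^\infty x^{p-1}\phi(x)\dd x\quad(p>\tfrac12).
\]
Both are continued past their poles at $\frac12$. Explicitly, for $p>\frac12$ we
subtract $c_0x^{-1/2}$ from $\rho(x)$, and for $|p|<\frac12$ we subtract
$\frac12c_0x^{-1/2}$ from $\phi(x)$.

\begin{theorem}\label{Tedge}
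In the stable matching of two independent Poisson processes of intensity $\beta$
on $\mathbb R$, the distance $Z$ from a typical point to its partner satisfies
\[
\P(Z>r)=\rho(4\beta r),\qquad r\ge0 .
\]
In particular, $\P(Z>r)\sim\frac12e^{-\gamma/2}(\beta r)^{-1/2}$ as $r\to\infty$.
\end{theorem}

\begin{theorem}\label{Tmean}
For $0<p\le1$ with $p\ne\frac12$,
\begin{equation}\label{tmean}
\E G_n(p)=p\,4^{-p}H(p)\,n^{1-p}+\frac{\sqrt\pi\,J(p)}{2\Gamma(p)}\sqrt n+O(n^{1/4}).
\end{equation}
Moreover, for some constant $c_1$,
\[
\E G_n(\tfrac12)=\tfrac14e^{-\gamma/2}\sqrt n\log n+c_1\sqrt n+O(n^{1/4}).
\]
\end{theorem}

\begin{theorem}\label{Tcomp}
The limit $\kappa(p):=\lim \E G_n(p)/\E D_n(p)$ exists for $0<p\le1$. It is less
than $1$ for $0<p<p^*$ and greater than $1$ for $p^*<p\le1$, where $p^*$ is the
unique solution in $(\frac12,1)$ of
\begin{equation}\label{pstar}
\sqrt\pi\int_0^\infty x^{p-1}e^{-x}\cosh\bigl(\tfrac12E_1(x)\bigr)\dd x=\Gamma(p-\tfrac12).
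\end{equation}
\end{theorem}

\begin{theorem}\label{Tpos}
For $0<p\le1$,
\[
n^{-1/2}\bigl(G_n(p)-\E G_n(p)\bigr)\dto Y(p),
\]
and all moments converge. The limit is a functional of a Brownian bridge, and it
is neither constant nor normal.
\end{theorem}

Our last theorem also covers the optimal assignment,
\[
A_n:=\min_{\pi}\sum_{i=1}^n\log|X_i-Y_{\pi(i)}|,
\]
where $\pi$ runs over all permutations.

\begin{theorem}\label{Tlog}
There are constants $\sigma_G^2,\sigma_A^2\in(0,\infty)$ such that
\[
\frac{G_n'(0)-\E G_n'(0)}{\sqrt{n\log n}}\dto N(0,\sigma_G^2),\qquad
\frac{A_n-\E A_n}{\sqrt{n\log n}}\dto N(0,\sigma_A^2),
\]
and all moments converge. Furthermore,
$\sigma_G^2=-e^{-\gamma/2}J(0)/\sqrt\pi$.
\end{theorem}

\begin{remark}
Numerically, $p^*\approx0.801$ and $\sigma_G^2\approx0.630$; see
Section~\ref{S:num}. The experiments in \cite{OS} suggested that the greedy
matching loses its effectiveness at $p=\frac12$. In fact, its mean cost has the
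same order as that of the Dyck matching for every $p\le1$, and at $p=\frac12$ the
limiting ratio is $\frac12\sqrt\pi e^{-\gamma/2}\approx0.664$.
\end{remark}

Our starting point is the work of Fill and Janson \cite{FJ} and of Fill, Janson
and Wagner \cite{FJW} on sums of powers of subtree sizes in conditioned
Galton--Watson trees. For equally spaced points, the Dyck edges in an excursion
have lengths $2|T_v|-1$, where $T_v$ runs over the fringe subtrees of the tree
coded by the excursion. So the Dyck cost is essentially their functional, and its
logarithmic version is essentially the shape functional.

We take two ideas from these papers. The first is to obtain the mean by
singularity analysis, from a recursion in which the toll acts on generating
functions by a Hadamard product. Here the recursion becomes a Riccati equation,
and the Hadamard product becomes the truncation of a Laplace transform. The
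second is the mechanism found in \cite{FJW} at exponent zero. The toll produces a
logarithm in the second moment. Because of this logarithm, the toll is negligible
in the recursion for all higher moments, which therefore have normal limits.

The Riccati equation is a two-colour version of the equation for the
one-dimensional coarsening model in which the shortest domain is removed first;
see \cite{BDG}, and \cite{GM} for its linearization. Neither the greedy nor the
optimal cost is given as an additive functional of a Galton--Watson tree. To
apply the second idea, we prove that the number of points unmatched at a given
scale is a Lipschitz function of the walk (Lemma~\ref{Lstab}). The proof uses the
classical non-crossing property \cite{McCann}, applied to the dual problem.

Section~\ref{S:not} contains this lemma, the generating functions, and the proof
of Theorem~\ref{Tedge}. Positive powers are treated in Section~\ref{S:pos} and
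the logarithmic cost in Section~\ref{S:log}. Section~\ref{S:comp} compares the
greedy and Dyck matchings. We leave two problems open.

\begin{problem}
Evaluate $\sigma_A^2$. Our proof identifies it only as the integral
\eqref{sigma} of a covariance function of Brownian motion.
\end{problem}

\begin{problem}
For trees, distinct imaginary exponents in the upper half-plane give independent
normal limits \cite{FJW}. Does the same hold for the greedy matching?
\end{problem}

\section{Notation and preliminaries}\label{S:not}

\subsection{General notation}
We write $\|\cdot\|_q$ for the $L^q$ norm and put $\bar r:=\max(r,1)$. The letters
$C$ and $c$ stand for positive constants that may change from line to line.

In each sector $|\arg x|\le\pi/2-\delta$, the function $E_1$ decays exponentially
at infinity, $|\rho(x)|\asymp(1+|x|)^{-1/2}$, and
$\phi(x)=\frac12c_0x^{-1/2}+O(|x|^{1/2})$ as $x\to0$. We also use a standard fact
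about nearly additive sequences.

\begin{lemma}\label{Ladd}
Suppose that $|b(L+L')-b(L)-b(L')|\le D\sqrt{L+L'}$ for all positive integers
$L,L'$. Then $b(L)/L$ has a limit $b^*$, and $|b(L)-b^*L|\le4D\sqrt L$.
\end{lemma}

\begin{proof}
Splitting $k$ into $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ gives, by
induction, $|b(kL)-kb(L)|\le4D\sqrt L\,(k-\sqrt k)$. Apply this to $b(LL')$ in two
ways to get $|b(L)/L-b(L')/L'|\le4D(L^{-1/2}+L'^{-1/2})$.
\end{proof}

\subsection{Unmatched mass}\label{S:N}
A \emph{configuration} is a signed measure $\mu$ on $\mathbb R$ with finite
support. Red points have mass $1$ and blue points mass $-1$, but we allow real
masses. Let $|\mu|$ be the total variation mass.

To run the greedy algorithm on $\mu$, list the pairs of atoms by increasing
distance, breaking ties from left to right, and go through the list. Whenever the
two current masses have opposite signs, reduce both absolute values by the
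smaller of them. Let $N^{\mathrm g}_r(\mu)$ be the total variation mass left after
all pairs at distance at most $r$ have been treated.

For a strictly increasing and strictly concave function $\cc$ on $(0,\infty)$, let
\begin{equation}\label{W}
W_r(\mu):=\min_\pi\Bigl\{\sum_{x,y}\pi(x,y)\,\cc(|x-y|)+\tfrac12\cc(r)\bigl(|\mu|-2|\pi|\bigr)\Bigr\},
\end{equation}
where $\pi\ge0$ has marginals at most $\mu_+$ and $\mu_-$. This is a concave,
piecewise linear function of $\frac12\cc(r)$. Let $N^{\cc}_r(\mu)$ be its right
derivative, which is the least unmatched mass $|\mu|-2|\pi|$ of a minimizer.

From now on $N_r$ means either $N_r^{\mathrm g}$ or $N_r^{\log}$, and
$N_0(\mu):=|\mu|$. The definitions give the following properties.
\begin{enumerate}
\item[(N1)] $N_r(t\mu)=|t|N_r(\mu)$. Also, $N_r(\mu)$ is unchanged if $\mu$ is
translated, or if $\mu$ and $r$ are dilated by the same factor.
\item[(N2)] $N_r(\mu)\ge|\mu(\mathbb R)|$, with equality if $r$ is at least the
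diameter of the support.
\item[(N3)] $N_r(\mu+\mu')=N_r(\mu)+N_r(\mu')$ if the two supports are at
distance greater than $r$.
\end{enumerate}
Suppose that $\mu$ consists of equally many red and blue points in an interval of
length $L$. Then $\frac12N_r^{\mathrm g}$ counts the greedy edges longer than $r$,
so the greedy cost is
\begin{equation}\label{costp}
\frac p2\int_0^L N^{\mathrm g}_r(\mu)\,r^{p-1}\dd r .
\end{equation}
If $L\ge1$, the logarithmic cost of the greedy or the optimal matching is
\begin{equation}\label{costlog}
\frac12\int_0^L\bigl(N_r(\mu)-N_0(\mu)\mathbf 1\{r<1\}\bigr)\frac{\dd r}r ,
\end{equation}
with the corresponding $N_r$. For the optimal matching, this holds because the
cost is $W_L(\mu)$, while $W_r(\mu)=\frac12|\mu|\log r$ for small $r$.

\subsection{A stability lemma}
For an interval $I$, let $\osc(\mu;I)$ be the supremum of $|\mu(I')|$ over
intervals $I'\subseteq I$. Put
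$V_r(\mu):=\sum_{j\in\mathbb Z}\osc\bigl(\mu;(jr,(j+1)r]\bigr)$.

\begin{lemma}\label{Lstab}
For all configurations $\mu,\mu'$ and all $r>0$,
\begin{equation}\label{stab}
|N_r(\mu)-N_r(\mu')|\le\min\bigl\{|\mu-\mu'|,\ 3V_r(\mu-\mu')\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cX$ be the union of the supports. Let $\mathcal S$ be the set of functions
$\eta:\cX\to\{\pm1\}$ that change sign at most twice within any closed interval
of length $r$. It suffices to prove that
\begin{equation}\label{stab2}
|N_r(\mu)-N_r(\mu')|\le\max_{\eta\in\mathcal S}|\langle\eta,\mu-\mu'\rangle|.
\end{equation}
We do this first for $N_r^{\cc}$, with any $\cc$ as above.

\emph{Step 1: duality.} Choose $k$ so large that $\lambda_0:=(\cc(r)+k)/2>0$ and
that $d(x,y):=\cc(|x-y|)+k$, for $x\ne y$, is a metric on $\cX$. For $\lambda>0$
let
\[
P_\lambda:=\{f\in\mathbb R^{\cX}:|f(x)|\le\lambda,\ |f(x)-f(y)|\le d(x,y)\},
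\qquad w(\lambda,\mu):=\max_{f\in P_\lambda}\langle f,\mu\rangle .
\]
Apply Kantorovich--Rubinstein duality to the metric $\min(d,2\lambda)$, with one
extra point at distance $\lambda$ from all of $\cX$. It gives
\begin{equation}\label{dual}
w(\lambda,\mu)=\min_\pi\Bigl\{\sum_{x,y}\pi(x,y)d(x,y)+\lambda(|\mu|-2|\pi|)\Bigr\}.
\end{equation}
Thus $w$ is concave and piecewise linear in $\lambda$, and its right derivative
at $\lambda_0$ is $N_r^{\cc}(\mu)$. Choose $\lambda_1>\lambda_0$ such that for no
$\lambda\in(\lambda_0,\lambda_1)$ is $2\lambda$ a signed sum of distances $d$
along a path of distinct points of $\cX$.

\emph{Step 2: the derivative.} Fix $\lambda\in(\lambda_0,\lambda_1)$ and a
maximizing vertex $f$ of $P_\lambda$. Call $x$ a \emph{root} if $|f(x)|=\lambda$,
and call a pair $\{x,y\}$ \emph{tight} if $|f(x)-f(y)|=d(x,y)$. Each component of
the graph of tight pairs contains a root, since otherwise $f$ could be shifted up
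and down on it. By the choice of $\lambda_1$, all roots in a component have the
same sign. Let $\eta(x)$ be this sign for the component of $x$.

Then $f+t\eta\in P_{\lambda+t}$ for small $|t|$, so
$w(\lambda+t,\mu)\ge w(\lambda,\mu)+t\langle\eta,\mu\rangle$. By concavity, $w$
is differentiable at $\lambda$, with derivative $\langle\eta,\mu\rangle$. Being
piecewise linear, $w$ is therefore linear on $(\lambda_0,\lambda_1)$. It follows
that $N_r^{\cc}(\mu)=\langle\eta,\mu\rangle$. It also follows that $N_r^{\cc}$ is
continuous on $\mathbb R^{\cX}$, since it is a fixed difference quotient of $w$.

\emph{Step 3: $\eta\in\mathcal S$.} Two tight pairs cannot cross. Indeed, suppose
that $x_1<x_2<x_3<x_4$ and that $\{x_1,x_3\}$ and $\{x_2,x_4\}$ are tight. Write
$d_{ij}:=d(x_i,x_j)$. If $f(x_1)-f(x_3)$ and $f(x_2)-f(x_4)$ have the same sign,
then $d_{13}+d_{24}\le d_{14}+d_{23}$, contrary to strict concavity. Otherwise
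$d_{13}+d_{24}\le d_{12}+d_{34}$, contrary to strict monotonicity.

Nor can a root $a$ lie strictly between the points of a tight pair. For if
$f(x)-f(y)=d(x,y)$ and $f(a)=\lambda$, then $f(a)-f(y)\ge d(x,y)>d(a,y)$. The case
$f(a)=-\lambda$ is symmetric.

Hence $\eta$ is constant up to the first root and from the last root on.
Moreover, each point between consecutive roots $a<b$ is joined to $a$ or to $b$
by a tight path in $[a,b]$. If $\eta(a)=\eta(b)$, then $\eta$ is constant on
$[a,b]$. Otherwise $d(a,b)\ge2\lambda$, so $b-a>r$, and we claim that $\eta$
changes sign only once in $[a,b]$.

If not, there are $a<x<y<b$ with $x$ joined to $b$ and $y$ joined to $a$, by
disjoint paths. The path from $a$ to $y$ contains a pair $u<x<v$, and $v<b$. The
path from $x$ to $b$ must leave $(u,v)$, so it contains a pair that crosses
$\{u,v\}$. This contradiction proves the claim. Thus any three sign changes
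enclose an interval longer than $r$, and $\eta\in\mathcal S$.

\emph{Step 4.} On the segment from $\mu$ to $\mu'$, the continuous function
$N_r^{\cc}$ agrees at each point with one of the finitely many linear functions
$\langle\eta,\cdot\rangle$, $\eta\in\mathcal S$. It is therefore piecewise linear
with their slopes, and \eqref{stab2} follows.

\emph{Step 5: the greedy algorithm.} Increasing $r$ slightly does not change
$N_r^{\mathrm g}$ and does not enlarge $\mathcal S$. So we may assume that $r$ is
not a distance in $\cX$. For small $\eps>0$, the map $x\mapsto x+\eps x^2$ makes
all distances distinct, in the order prescribed by our tie rule, and changes
neither $N_r^{\mathrm g}$ nor $\mathcal S$.

Now take $\cc(x)=-x^{-m}$. The problem \eqref{W} is then to maximize
\[
\sum_{x,y}\pi(x,y)\bigl(|x-y|^{-m}-r^{-m}\bigr).
\]
For large $m$, each positive coefficient exceeds twice that of any longer pair. So
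if the shortest pair of opposite signs is shorter than $r$, an optimal $\pi$ puts
the largest possible mass on it. Otherwise we could add a little mass there and
remove the same amount from at most two longer pairs. By induction the optimal
plan is the greedy one. Hence $N_r^{\cc}=N_r^{\mathrm g}$ on $\mathbb R^{\cX}$.
\end{proof}

We record two consequences. Delete the atoms in $(x-r,x]$, and use (N3) and
\eqref{stab} twice. This gives
\begin{equation}\label{cut}
\bigl|N_r(\mu)-N_r(\mu|_{(-\infty,x]})-N_r(\mu|_{(x,\infty)})\bigr|\le12\osc\bigl(\mu;(x-r,x]\bigr).
\end{equation}
Next, let $\mu,\mu'$ be supported in an interval of length $L$, and let $S,S'$ be
their distribution functions. Then
\begin{equation}\label{sup}
|N_r(\mu)-N_r(\mu')|\le6(L/r+2)\|S-S'\|_\infty .
\end{equation}
So $N_r$ extends by continuity to all uniform limits of step functions on that
interval. In particular it is defined for Brownian paths.

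\subsection{Generating functions for the greedy matching}\label{S:gf}
In this subsection all masses are $\pm1$, and we ignore the null set of
configurations with ties. A point \emph{survives at time $r$} if it is still
unmatched after all pairs at distance at most $r$ have been treated.

The closest red--blue pair of remaining points is always adjacent among the
remaining points. So no edge passes over a point while that point remains. This
gives the following \emph{splitting property}. A point $x$ survives at time $r$ if
and only if it survives in both $\mu|_{(-\infty,x]}$ and $\mu|_{[x,\infty)}$. In
that case the two halves evolve separately up to time $r$.

Fix $u>1$. A \emph{segment} is a configuration with at least two points, taken up
to translation. If it has $k$ interior points and length $\ell$, we give it the
weight $2^{-k-1}e^{-u\ell}$, integrated against Lebesgue measure on its $k+1$
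spacings. Weights multiply when segments are joined at a common endpoint. For
given colours of the endpoints, all segments together have weight
$\frac12e^{(1-u)\ell}\dd\ell$.

A segment is an \emph{$r$-block} if exactly its two endpoints survive at time $r$.
It is an \emph{arc} if its endpoints are matched to each other. Fix the colour of
the left endpoint. Let $a_r$ and $b_r$ be the total weights of the $r$-blocks
whose right endpoint has the same and the opposite colour, respectively. Let
$\psi(\ell)e^{-u\ell}\dd\ell$ be the weight of the arcs. Put
\[
\tau_\pm(r):=a_r\pm b_r,\qquad \Psi_r:=\int_0^r\psi(t)e^{-ut}\dd t .
\]

\begin{lemma}\label{Lric}
We have $\psi(t)=\sinh(t)/(2t)$ for almost every $t$. Moreover,
\begin{equation}\label{tau}
2\Psi_\infty=\artanh(1/u),\qquad \tau_+(r)=\tanh(2\Psi_\infty-\Psi_r),\qquad \tau_-(r)=\tanh\Psi_r .
\end{equation}
\end{lemma}

\begin{proof}
A segment with interior points can become a block only at the time $t$ when its
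last interior pair is removed. By the splitting property, it does so exactly when
it consists of a $t$-block, an arc of length $t$, and another $t$-block. A block
stops being one exactly when it is an arc and the time reaches its length.

Thus, with
$T_r:=\left(\begin{smallmatrix}a_r&b_r\\b_r&a_r\end{smallmatrix}\right)$ and
$\Sigma:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
\[
T_r=T_0+\int_0^r(T_t\Sigma T_t-\Sigma)\,\psi(t)e^{-ut}\dd t .
\]
Diagonalizing gives
\begin{equation}\label{ric}
\tau_\pm'(t)=\pm\bigl(\tau_\pm(t)^2-1\bigr)\psi(t)e^{-ut}.
\end{equation}
Since $a_0=b_0=1/(2u)$, the solutions are
$\tau_+(r)=\tanh(\artanh(1/u)-\Psi_r)$ and $\tau_-(r)=\tanh\Psi_r$.

An $r$-block whose endpoints have opposite colours is longer than $r$, so
$b_r\to0$ as $r\to\infty$. Hence
$2\Psi_\infty=\artanh(1/u)=\int_0^\infty e^{-ut}\sinh t\dd t/t$ for all $u>1$.
This determines $\psi$.
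\end{proof}

In particular,
\begin{equation}\label{tail}
2\Psi_\infty-2\Psi_r=\tfrac12E_1\bigl((u-1)r\bigr)-\tfrac12E_1\bigl((u+1)r\bigr).
\end{equation}

Now give a configuration $\mu$ of $k$ points in $(0,x)$ the weight
$2^{-k}e^{-ux}\zeta^{\mu(\mathbb R)}$, where $\zeta=e^{i\theta}$. We integrate it
over $x$ and over the ordered positions of the points. The total weight is
$1/(u-\cos\theta)$. Let $\Lambda_r^\pm$ be the weight of those configurations in
which an extra point of mass $\pm1$ at $x$ survives at time $r$.

The extra point is removed at time $t$ exactly when it ends an arc of length $t$
whose left endpoint survives, up to time $t$, the points to its left. The
interior of an arc has total mass $0$. Hence
\begin{equation}\label{Lode}
\frac{\dd}{\dd t}\Lambda_t^\pm=-\psi(t)e^{-ut}\zeta^{\mp1}\Lambda_t^\mp,
\qquad\text{so}\qquad
\Lambda_r^\pm=\frac{\cosh\Psi_r-\zeta^{\mp1}\sinh\Psi_r}{u-\cos\theta}.
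\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tedge}]
By scaling we may take $\beta=\frac12$. Gaps longer than $r$ split the points into
finite runs. If the closest red--blue pair of a run is at distance at most $r$,
stability forces it to be matched. By induction, the stable edges of length at
most $r$ are the greedy edges of that kind in the separate runs.

Let $q_r(x)$ be the probability that an extra point at $x$ survives, at time $r$,
the Poisson points in $(0,x)$. The probability that $(0,x)$ contains no gap longer
than $r$ is exponentially small in $x$. So $q_r(x)$ converges exponentially fast
to a limit $q_r(\infty)$. By \eqref{Lode} with $\theta=0$ and $u=1+s$,
\begin{equation}\label{qr}
\int_0^\infty e^{-sx}q_r(x)\dd x=e^{-\Psi_r}/s .
\end{equation}
Letting $s\to0$ and using the splitting property, we get
\[
\P(Z>r)=q_r(\infty)^2=\exp\Bigl(-\int_0^re^{-t}\frac{\sinh t}{t}\dd t\Bigr)=\rho(2r).\qedhere
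\]
\end{proof}

\section{Positive powers}\label{S:pos}

\subsection{The mean}
For $\Re\omega>0$, define the analytic function
\[
F(\omega):=\int_0^\infty x^{p-1}\sinh\bigl(\tfrac12E_1(x/\omega)-\tfrac12E_1(x\omega)\bigr)\dd x .
\]

\begin{lemma}\label{Lgf}
For $|z|<1$,
\begin{equation}\label{gf}
\sum_{n\ge1}\binom{2n}n4^{-n}\frac{\Gamma(2n+1+p)}{(2n)!}\,\E G_n(p)\,z^{2n}
=\frac{p\,z}{2(1-z^2)^{1+p/2}}\,F\biggl(\sqrt{\frac{1+z}{1-z}}\biggr).
\end{equation}
\end{lemma}

\begin{proof}
Consider configurations in an interval $(0,L)$, weighted as before \eqref{Lode},
with one distinguished point that survives at time $r$. By the splitting property
and reflection, their total weight is
\[
\tfrac12\zeta(\Lambda_r^+)^2+\tfrac12\zeta^{-1}(\Lambda_r^-)^2
=\frac{\cos\theta\cosh2\Psi_r-\sinh2\Psi_r}{(u-\cos\theta)^2}.
\]
Averaging over $\theta$ selects the configurations of total mass $0$. By
\eqref{tau}, the average is
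\[
\frac{\cosh2\Psi_r-u\sinh2\Psi_r}{(u^2-1)^{3/2}}=\frac{\sinh(2\Psi_\infty-2\Psi_r)}{u^2-1}.
\]
The configurations with $n$ points of each colour have total weight
$\binom{2n}n4^{-n}e^{-uL}L^{2n}\dd L/(2n)!$, and their points are uniformly
distributed. Multiply by $\frac p2r^{p-1}$, integrate over $r$, and use
\eqref{costp} and \eqref{tail}. The substitutions $r=x(u^2-1)^{-1/2}$ and $z=1/u$
give \eqref{gf} for $0<z<1$. Analytic continuation completes the proof.
\end{proof}

\begin{lemma}\label{Lsing}
As $\omega\to\infty$ with $|\arg\omega|\le\pi/2-\delta$,
\[
F(\omega)=
\begin{cases}
J(p)\omega^p+\frac12H(p)\omega^{1-p}+O(|\omega|^{-1/2}),&p\ne\frac12,\\
c_0\omega^{1/2}\log\omega+c_2\omega^{1/2}+O(|\omega|^{-1/2}),&p=\frac12,
\end{cases}
\]
where $c_2$ is a constant.
\end{lemma}

\begin{proof}
Let $p\ne\frac12$. For $x\ge1$, dropping $E_1(x\omega)$ changes the integral by an
exponentially small amount. By Cauchy's theorem and the expansion of $\phi$ at
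$0$, what remains is
\[
\omega^p\int_{1/\omega}^\infty t^{p-1}\phi(t)\dd t=J(p)\omega^p-\frac{c_0\omega^{1/2}}{2p-1}+O(|\omega|^{-1/2}).
\]
For $x\le1$, \eqref{rho} shows that the exponential of the argument of $\sinh$ is
$\omega\rho(x\omega)/\rho(x/\omega)$. Here $\rho(x/\omega)=1+O(x/|\omega|)$ and
$|\rho(x\omega)|\asymp(1+|x\omega|)^{-1/2}$. So the $\sinh$ equals
$\frac12\omega\rho(x\omega)+O(|\omega|^{-1/2})$. Up to $O(|\omega|^{-1/2})$, this
range therefore contributes
\[
\tfrac12\omega^{1-p}\int_0^\omega y^{p-1}\rho(y)\dd y=\tfrac12H(p)\omega^{1-p}+\frac{c_0\omega^{1/2}}{2p-1}+O(e^{-c|\omega|}).
\]
Adding the two parts gives the result. When $p=\frac12$, each of the two displayed
integrals is instead $\omega^{1/2}(\frac12c_0\log\omega+\text{const})$, with the
same error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmean}]
The right-hand side of \eqref{gf} is an even function, analytic outside
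$(-\infty,-1]\cup[1,\infty)$. Let $p\ne\frac12$. By Lemma~\ref{Lsing}, as $z\to1$
with $|\arg(1-z)|\le\pi-\delta$, it equals
\[
\tfrac p4J(p)(1-z)^{-1-p}+\tfrac p8\,2^{1/2-p}H(p)(1-z)^{-3/2}+O\bigl(|1-z|^{-3/4-p/2}\bigr).
\]
The singularities $\pm1$ contribute equally to the coefficient of $z^{2n}$. By the
transfer theorem \cite[Theorem VI.5]{FS}, this coefficient is
\[
\frac{J(p)}{2\Gamma(p)}(2n)^p+p\,2^{-p}H(p)\sqrt{n/\pi}+O(n^{p/2-1/4}).
\]
The factor multiplying $\E G_n(p)$ in \eqref{gf} is
$(\pi n)^{-1/2}(2n)^p(1+O(1/n))$. Dividing by it gives \eqref{tmean}.

For $p=\frac12$, the singular terms are $\frac1{16}c_0(1-z)^{-3/2}\log\frac1{1-z}$
and a multiple of $(1-z)^{-3/2}$, and the same computation applies.
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Theorem~\ref{Tpos}]
Split the integral \eqref{costp} at $r=\eps$. By \eqref{stab}, moving one point
changes the part below $\eps$ by at most $\eps^p$. Let $R_{n,\eps}$ be this part,
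centered and divided by $\sqrt n$. McDiarmid's inequality gives
\begin{equation}\label{mcd}
\P(|R_{n,\eps}|>t)\le2\exp(-t^2/\eps^{2p}),
\end{equation}
and the same bound holds for the integral over any subinterval of $(0,\eps)$.

By \eqref{sup}, the part above $\eps$ is a Lipschitz function of the walk. The
walk divided by $\sqrt{2n}$ converges in distribution to a Brownian bridge $B$,
and its supremum has bounded moments. So this part, centered and divided by
$\sqrt n$, converges with all moments to
\[
Y_\eps:=\frac p{\sqrt2}\int_\eps^1\bigl(N_r^{\mathrm g}(B)-\E N_r^{\mathrm g}(B)\bigr)r^{p-1}\dd r .
\]
By \eqref{mcd}, $Y_\eps$ converges in every $L^q$ as $\eps\to0$, to a limit
$Y(p)$, and the stated convergence follows. Moreover, $Y(p)-Y_\eps$ satisfies
\eqref{mcd}.

Each $Y_\eps$ is bounded below, and $\eps$ is arbitrary. Hence
$t^{-2}\log\P(Y(p)<-t)\to-\infty$ as $t\to\infty$. So $Y(p)$ is not normal with
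positive variance.

It remains to show that $Y(p)$ is not constant. Take a smooth function $h$ with
$h(0)=h(1)=0$ and $h=1$ on $[\frac14,\frac34]$. By (N2) and (N3),
$N_r^{\mathrm g}(h)\ge2$ for $r<\frac12$. By the Cameron--Martin formula, the event
$\|B-th\|_\infty\le1$ has probability at least $ce^{-Ct^2}$. If $\eps<\frac14$,
then $Y_\eps\ge ct-C_\eps$ on this event, by \eqref{sup}. Here $c$ and $C$ do not
depend on $\eps$. Comparison with \eqref{mcd} for a small fixed $\eps$ shows that
$Y(p)$ is unbounded.
\end{proof}

\section{The logarithmic cost}\label{S:log}

Up to the end of Section~\ref{S:high}, we treat $N_r^{\mathrm g}$ and $N_r^{\log}$
together. We let $\mu$ be one of two random measures on $(0,\infty)$. In the
\emph{Poisson model}, the red and blue points form independent Poisson processes
of intensity $\frac12$. In the \emph{Gaussian model}, which is used only to show
that $\sigma_A^2>0$, there are independent $N(0,1)$ masses at the integers.

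Intervals $I=(x,y]$ have integer endpoints unless we say otherwise. We write
$N_r(I):=N_r(\mu|_I)$ and $N_r(L):=N_r((0,L])$.

\subsection{A recurrence, and the mean}
Let $q\ge2$. Doob's and Rosenthal's inequalities give, for any real interval $I$,
\begin{equation}\label{osc}
\|\osc(\mu;I)\|_q\le C_q\sqrt{\max(|I|,1)} .
\end{equation}
By \eqref{stab}, resampling a unit interval changes $N_r(L)$ by at most the old
plus the new total variation mass in that interval. So Burkholder's inequality
gives
\begin{equation}\label{conc}
\|N_r(L)-\E N_r(L)\|_q\le C_q\sqrt L,\qquad r\ge0 .
\end{equation}
For adjacent intervals $I,I'$, \eqref{cut} and \eqref{osc} give
\begin{equation}\label{cutq}
\|N_r(I\cup I')-N_r(I)-N_r(I')\|_q\le C_q\sqrt{\bar r}.
\end{equation}

Following \eqref{costlog}, define
\[
\Phi(I):=\Phi_0(I)+\frac12\int_1^{|I|}N_r(I)\frac{\dd r}r,\qquad
\Phi_0(I):=\frac12\int_0^1\bigl(N_r(I)-N_0(I)\bigr)\frac{\dd r}r ,
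\]
and write $\Phi(L):=\Phi((0,L])$. In the Gaussian model $\Phi_0=0$.

In the Poisson model, \eqref{stab} and (N3) show that deleting a point changes
$\Phi_0$ by at most $\log^+(1/\delta)$, where $\delta$ is the distance to its
nearest neighbour. The sum of these bounds over a unit interval has moments of all
orders. Hence \eqref{conc} and \eqref{cutq} also hold for $\Phi_0$, with
$\bar r=1$. For \eqref{cutq}, delete the points in the last unit interval of $I$
and use (N3).

For $r\ge|I|$ we have $N_r(I)=|\mu(I)|$. Also,
$\sqrt{|I|}\log(L/|I|)\le C\sqrt L$ when $|I|\le L$. Integrating \eqref{cutq}
therefore gives the basic recurrence
\begin{equation}\label{rec}
\Phi(I\cup I')=\Phi(I)+\Phi(I')+\Delta,\qquad \|\Delta\|_q\le C_q\sqrt{|I|+|I'|},
\end{equation}
in which $\Phi(I)$ and $\Phi(I')$ are independent and $\Delta$ is the toll. By
Lemma~\ref{Ladd} and \eqref{conc}, there is a constant $\alpha$ such that, for
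$L\ge2$,
\begin{equation}\label{crude}
\E\Phi(L)=\alpha L+O(\sqrt L),\qquad \|\Phi(L)-\alpha L\|_q\le C_q\sqrt L\log L .
\end{equation}

\subsection{The second moment}
For $0\le r\le r'$, let $K_L(r,r'):=\Cov(N_r(L),N_{r'}(L))/L$. By \eqref{conc} and
\eqref{cutq}, Lemma~\ref{Ladd} applies to the covariance with
$D=C\sqrt{\bar r'}$. So there is a limit $K(r,r')$ with
\begin{equation}\label{KL}
|K_L(r,r')-K(r,r')|\le C\sqrt{\bar r'/L}.
\end{equation}

\begin{lemma}\label{Lcov}
\textup{(i)} For $t\ge1$, the limit $\cK(t):=\lim_{r\to\infty}K(r,tr)$ exists and
is the same in both models.

\textup{(ii)} If $r\ge0$ and $\bar r\le r'\le L$, then
$|K_L(r,r')|\le C(\bar r/r')^{1/96}$.
\end{lemma}

\begin{proof}
(i) Fix an integer $k$, and let $\mathcal B$ be Brownian motion on $[0,k]$. By
Donsker's theorem, (N1), \eqref{sup} and uniform integrability,
\[
K_{\lfloor kr\rfloor}(r,tr)\to\Cov\bigl(N_1(\mathcal B),N_t(\mathcal B)\bigr)/k\qquad\text{as }r\to\infty .
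\]
By \eqref{KL}, $K(r,tr)$ is within $C\sqrt{t/k}$ of the left-hand side. Let
$k\to\infty$.

(ii) Let $T:=r'/\bar r$. By \eqref{conc} we may assume that $T$ is large. By
\eqref{KL} it suffices to treat $L\le\lceil r'T^{1/48}\rceil$.

Put $a:=\lceil r'T^{-1/4}\rceil$ and $b:=\lceil r'T^{-1/8}\rceil$. Partition
$(0,L]$ into \emph{large cells} with lengths in $[b,2b]$. Partition each of these
into \emph{small cells} with lengths in $[a,2a]$. Let $U$ be the sum of $N_r(I)$
over the small cells. Let $U':=N_{r'}(\tilde\mu)$, where $\tilde\mu$ is obtained by
moving the mass of each large cell to its right endpoint.

By \eqref{cutq},
\[
\|N_r(L)-U\|_2\le C(L/a)\sqrt{\bar r}\le CT^{-1/8}\sqrt L .
\]
By \eqref{osc} with $q=4$, the largest oscillation of a large cell has $L^2$ norm
at most $C(L/b)^{1/4}\sqrt b$. So \eqref{sup} gives
\[
\|N_{r'}(L)-U'\|_2\le C(L/r')(L/b)^{1/4}\sqrt b\le CT^{-1/64}\sqrt L .
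\]
Both $U$ and $N_{r'}(L)$ have standard deviation $O(\sqrt L)$. It therefore
remains to bound $\Cov(U,U')$.

Let $I$ be a small cell inside the large cell $I'$. Let $g(x)$ be the expectation
of $U'$ when the mass $\mu(I')$ is set equal to $x$. The function $g$ is
$1$-Lipschitz by \eqref{stab}, and it is even by (N1) and the symmetry of $\mu$.

The mass $M:=\mu(I'\setminus I)$ is a sum of $v\ge b/2$ independent, identically
distributed variables with mean $0$ and variance $1$. By the mean central limit
theorem \cite{Goldstein}, replacing such a sum by an $N(0,v)$ variable changes the
expectation of a $1$-Lipschitz function by at most the third absolute moment of
one summand. The convolution of $g$ with the $N(0,v)$ density is even, and its
second derivative is at most $v^{-1/2}$ in absolute value. Thus
\[
|\E g(x+M)-\E g(M)|\le C+Cx^2/\sqrt b .
\]
Hence $\E(U'\mid\mu|_I)$ has standard deviation at most $C(1+a/\sqrt b)$. Summing
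over $I$, and using \eqref{conc} and $a\ge T^{3/4}$, we get
\[
|\Cov(U,U')|\le C(L/a)\sqrt a\,(1+a/\sqrt b)\le CLT^{-1/16}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lvar}
In both models, $\Var\Phi(L)=(\frac12\sigma^2+o(1))L\log L$, where
\begin{equation}\label{sigma}
\sigma^2:=\int_1^\infty\cK(t)\frac{\dd t}t
\end{equation}
converges absolutely. Moreover, $\Cov(\Phi(L),N_0(L))=O(L)$.
\end{lemma}

\begin{proof}
The substitutions $r=L^x$ and $r'=tr$ give
\[
\Var\bigl(\Phi(L)-\Phi_0(L)\bigr)=\frac{L\log L}2\int_0^1\int_1^{L^{1-x}}K_L(L^x,tL^x)\frac{\dd t}t\dd x .
\]
By \eqref{KL} and Lemma~\ref{Lcov}, $K_L(L^x,tL^x)$ tends to $\cK(t)$ and is
bounded by $Ct^{-1/96}$. The first claim follows by dominated convergence, since
$\Var\Phi_0(L)=O(L)$. The second follows from Lemma~\ref{Lcov}(ii) with $r=0$.
\end{proof}

\subsection{Higher moments}\label{S:high}
This is where we use the mechanism of \cite{FJW}. The toll in \eqref{rec} is
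smaller than the standard deviation by a factor $\sqrt{\log L}$.

\begin{lemma}\label{Lclt}
In the Poisson model, the three variables
\[
\frac{\Phi(L)-\alpha L}{\sqrt{L\log L}},\qquad \frac{N_0(L)-L}{\sqrt L},\qquad \frac{\mu((0,L])}{\sqrt L}
\]
converge jointly, with all moments, to independent centered normal variables with
variances $\sigma^2/2$, $1$ and $1$.
\end{lemma}

\begin{proof}
Let $\xi_L$ be a fixed linear combination of the three variables, and put
$m_\ell(L):=\E\xi_L^\ell$. The third variable is uncorrelated with the other two,
by colour symmetry. So \eqref{crude} and Lemma~\ref{Lvar} show that $m_1(L)$ and
$m_2(L)$ have the required limits.

Let $L_1:=\lfloor L/2\rfloor$, $L_2:=L-L_1$ and $\beta_i:=\sqrt{L_i/L}$. Since
$\log L_i/\log L=1+O(1/\log L)$, \eqref{rec} and \eqref{crude} give
\begin{equation}\label{rec2}
\xi_L=\beta_1\xi'_{L_1}+\beta_2\xi''_{L_2}+\eps_L,\qquad \|\eps_L\|_q\to0\ \text{ for every }q,
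\end{equation}
where $\xi'$ and $\xi''$ are independent copies of $\xi$.

Let $\ell\ge3$, and suppose that the absolute moments of lower order are bounded.
For $L\ge4$ we have $\beta_1^\ell+\beta_2^\ell\le\sqrt{2/3}$. Expanding the
$\ell$th power in \eqref{rec2} gives
\[
\|\xi_L\|_\ell\le(2/3)^{1/(2\ell)}\max_i\|\xi_{L_i}\|_\ell+C .
\]
By induction, all moments are bounded. Consequently,
\[
m_\ell(L)=2^{-\ell/2}\sum_{j=0}^\ell\binom\ell jm_j(L_1)\,m_{\ell-j}(L_2)+o(1).
\]
The moments $g_\ell$ of the limiting normal law satisfy this relation with no
error term. If $m_j(L)\to g_j$ for all $j<\ell$, then
$\delta:=\limsup|m_\ell(L)-g_\ell|$ satisfies $\delta\le2^{1-\ell/2}\delta$, so
$\delta=0$. The method of moments and the Cram\'er--Wold device complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlog}, apart from the constants]
Let $L=2n$, and let $\P_n$ be the law of $n$ red and $n$ blue uniform points in
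$(0,L]$. Under $\P_n$, by \eqref{costlog}, the variable $\Phi(L)-n\log L$ is
distributed as $G_n'(0)$ or as $A_n$.

Consider an interval of length $\beta L$, with $\beta<1$, that contains $k_+$ red
and $k_-$ blue points. On this interval, the density of $\P_n$ with respect to the
Poisson model is
\[
\prod_\pm\frac{\P(\mathrm{Po}((1-\beta)n)=n-k_\pm)}{\P(\mathrm{Po}(n)=n)}\le\frac C{1-\beta}.
\]
By the local limit theorem, this density is uniformly within $o(1)$ of a bounded
continuous function of the two normalized counts.

The bound on $\Delta$ in \eqref{rec} involves only oscillations and the points
near the cut. Any interval splits into two parts of length at most $L/2$. So that
bound remains valid under $\P_n$.

Fix $\beta\in[\frac12,1)$, and cut $(0,L]$ into $I=(0,\lceil\beta L\rceil]$ and the
remainder $I'$. By the asymptotic independence in Lemma~\ref{Lclt},
\[
\frac{\Phi(I)-\alpha|I|}{\sqrt{L\log L}}\dto N(0,\beta\sigma^2/2)
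\]
also under $\P_n$, and the moments are bounded. Since $|I'|\le L/2$, we have under
$\P_n$
\[
\bigl\|\Phi(I')-\alpha|I'|\bigr\|_q\le C_q\sqrt{(1-\beta)L\log L},
\]
with $C_q$ independent of $\beta$. Letting $\beta\to1$ shows that
$(\Phi(L)-\alpha L)/\sqrt{n\log n}\dto N(0,\sigma^2)$ under $\P_n$, with all
moments. In particular the mean tends to $0$, so we may center by the expectation.
\end{proof}

\subsection{The variance for the greedy matching}
We evaluate $K(r,r')$ in the Poisson model, using Section~\ref{S:gf} with
$\theta=0$ and $u=1+s$. Fix $r$, and give an extra weight $v\le1$ to each point
that survives at time $r$. In a segment we omit this factor for the left endpoint.
In $\Lambda_t:=\Lambda_t^\pm$ we omit it for the extra point.

By the splitting property, \eqref{ric} and the differential equation in
\eqref{Lode} remain valid for $t\ge r$, with a new arc density $\psi_v$. The
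initial values in \eqref{ric} are $v\tau_\pm(r)$. As in Lemma~\ref{Lric},
\[
\int_r^\infty\psi_v(t)e^{-ut}\dd t=\tfrac12\artanh\bigl(v\tau_+(r)\bigr)-\tfrac12\artanh\bigl(v\tau_-(r)\bigr).
\]
Let $\dot\psi\ge0$ be the derivative of $\psi_v$ at $v=1$. By \eqref{tau},
\begin{equation}\label{dot}
\int_r^\infty\dot\psi(t)e^{-ut}\dd t=\frac u{2\sqrt{u^2-1}}\sinh(2\Psi_\infty-2\Psi_r).
\end{equation}

A configuration counted by $\Lambda_r$ consists of an initial piece followed by
one $r$-block for each factor $v$. So $\Lambda_r$ depends on $v$ only through the
factor $(1-v\tau_+(r))^{-1}$. For $r'\ge r$ we have
\[
\Lambda_{r'}=\Lambda_r\exp\Bigl(-\int_r^{r'}\psi_v(t)e^{-ut}\dd t\Bigr),\qquad
\int_0^\infty e^{-sL}\E\bigl[v^{N_r(L)}N_{r'}(L)\bigr]\dd L=v\Lambda_{r'}^2,
\]
where $L$ is now real. Differentiate at $v=1$, and note that
$\frac{1+\tau_+(r)}{1-\tau_+(r)}=\frac{s+2}se^{-2\Psi_r}$ by \eqref{tau}. This
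gives
\begin{equation}\label{second}
\int_0^\infty e^{-sL}\E[N_r(L)N_{r'}(L)]\dd L
=\frac{e^{-2\Psi_{r'}}}{s^2}\Bigl(\frac{s+2}se^{-2\Psi_r}-2\int_r^{r'}\dot\psi(t)e^{-ut}\dd t\Bigr).
\end{equation}

As $s\to0$,
\[
e^{-2\Psi_r}=\rho(2r)\bigl(1+m(r)s+O(s^2)\bigr),\qquad m(r):=\tfrac12\int_0^r(1-e^{-2t})\dd t .
\]
We have $\E N_r(L)=\int_0^Lq_r(x)q_r(L-x)\dd x$, and $q_r$ converges exponentially
fast. So \eqref{qr} gives $\E N_r(L)=\rho(2r)(L+m(r))+o(1)$. By \eqref{stab} and
\eqref{conc}, the covariance is $K(r,r')L+o(L)$ for real $L$ too. Comparing the
terms of order $s^{-2}$ in \eqref{second} now yields
\[
K(r,r')=\rho(2r)\rho(2r')\bigl(1+m(r)+m(r')\bigr)-2\rho(2r')\int_r^{r'}\dot\psi(x)e^{-x}\dd x .
\]

Let $r\to\infty$. We use \eqref{dot} with $u=1+s/r$, \eqref{tail}, and the
continuity theorem for Laplace transforms \cite[Theorem XIII.1.2a]{Feller}. They
show that $r^{-1/2}\int_r^{tr}\dot\psi(x)e^{-x}\dd x$ converges, for almost every
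$t\ge1$, to a nondecreasing function $D(t)$. Setting $D=0$ on $[0,1)$, we have
\[
\int_0^\infty e^{-st}\dd D(t)=\frac{\phi(s)}{2\sqrt{2s}} .
\]
Put $\nu:=c_0/\sqrt2$ and $\tilde D(t):=D(t)-\nu t/4$. Since
$\rho(2r)\sim\nu r^{-1/2}$ and $m(r)\sim r/2$, we get
\[
\cK(t)=\nu t^{-1/2}\bigl(\nu/2-2\tilde D(t)\bigr)\qquad\text{for almost every }t\ge1 .
\]
Hence $t^{-3/2}\tilde D(t)$ is integrable on $(0,\infty)$, by Lemma~\ref{Lvar}.
Also $\int_0^1t^{-3/2}\tilde D(t)\dd t=-\nu/2$. Writing
$t^{-3/2}=\frac2{\sqrt\pi}\int_0^\infty s^{1/2}e^{-st}\dd s$, we obtain
\[
\sigma_G^2=-2\nu\int_0^\infty t^{-3/2}\tilde D(t)\dd t
=-\frac{c_0}{\sqrt\pi}\int_0^\infty\Bigl(\phi(s)-\frac{c_0}{2\sqrt s}\Bigr)\frac{\dd s}s
=-\frac{c_0J(0)}{\sqrt\pi}.
\]

Finally, $E_1(x)<\int_x^\infty\dd t/\sinh t=2\artanh(e^{-x})$. Therefore
\[
\bigl(\sqrt x\,\phi(x)\bigr)'=\frac{\sinh(\frac12E_1(x))-e^{-x}\cosh(\frac12E_1(x))}{2\sqrt x}<0 .
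\]
So $\phi(x)<\frac12c_0x^{-1/2}$ for all $x>0$, and $\sigma_G^2>0$.

\subsection{The variance for the optimal matching}
It remains to prove that $\sigma_A^2>0$. We use the Gaussian model with $L$ a
large power of $2$, and regard $\mu$ as a standard normal vector in
$\mathbb R^L$. The function $1+\log|x-y|$, for $x\ne y$, is a metric on the
integers. So by \eqref{dual} with $k=1$, for each $r\ge1$,
\[
U_r(\mu):=W_r(\mu)+\tfrac12|\mu|=\tfrac12|\mu|+\frac12\int_1^rN_t(\mu)\frac{\dd t}t
\]
is a convex Lipschitz function of $\mu$. By Lemma~\ref{Lvar},
$\Var U_L=(\frac12\sigma_A^2+o(1))L\log L$.

Let $a\le\sqrt L$ be a power of $2$. Let $P$ be the orthogonal projection that
averages over consecutive cells of length $a$. Put $Q_a:=\|P\mu\|^2$ (Euclidean
norm) and $\mu':=\mu-P\mu$. Gaussian integration by parts and convexity give
\begin{equation}\label{ibp}
\Cov(U_L,Q_a)=\E\langle\nabla U_L(\mu),P\mu\rangle\ge\E U_L(\mu)-\E U_L(\mu').
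\end{equation}
Let $r:=ka$, where $k$ is a large constant. We bound the right-hand side in three
steps.

First, $P\mu$ and $\mu'$ are independent, so $\E U_r(\mu)\ge\E U_r(\mu')$ by
Jensen's inequality.

Second, let $r\le t\le2r$, and cut $(0,L]$ into intervals of length about $Mt$. By
(N2), each interval contributes at least $c\sqrt{Mt}$ to $\E N_t(\mu)$. By
\eqref{cutq}, each cut loses at most $C\sqrt t$. For a large constant $M$ this
gives $\E N_t(\mu)\ge cL/\sqrt t$. Hence
\[
\E(U_L-U_r)(\mu)\ge cL/\sqrt r .
\]

Third, $\mu'$ has total mass $0$ in every cell. So \eqref{stab} and \eqref{osc}
with $q=4$ give $\E N_t(\mu')\le C(L/t)(t/a)^{1/4}\sqrt a$ for $a\le t\le L$.
Hence
\[
\E(U_L-U_r)(\mu')\le Ck^{-1/4}L/\sqrt r .
\]

The constants $c$ and $C$ do not depend on $k$. For $k$ large enough,
\eqref{ibp} therefore gives $\Cov(U_L,Q_a)\ge cL/\sqrt a$.

Let $Q:=\sum_a\sqrt a\,Q_a$, summed over the powers of $2$ up to $\sqrt L$. Then
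$\Cov(U_L,Q)\ge cL\log L$. Since $\Cov(Q_a,Q_{a'})=2L/\max(a,a')$, we also have
$\Var Q\le CL\log L$. The Cauchy--Schwarz inequality gives
$\Var U_L\ge cL\log L$. Thus $\sigma_A^2>0$, and Theorem~\ref{Tlog} is proved.
\qed

\section{Comparison of the greedy and Dyck matchings}\label{S:comp}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{Tcomp}]
The limit exists by Theorems~\ref{TDyck} and~\ref{Tmean}.

Let $p<\frac12$, and let $I_0,I_1$ be the modified Bessel functions. The function
$\rho_D(r):=e^{-r}(I_0(r)+I_1(r))$ has $\rho_D(0)=1$ and derivative
$-e^{-r}I_1(r)/r$. The standard integral
\[
\int_0^\infty r^{p-1}e^{-r}I_1(r)\dd r=\frac{\Gamma(\frac12-p)\Gamma(1+p)}{2^p\sqrt\pi\,\Gamma(2-p)}
\]
and an integration by parts give
\[
\kappa(p)=\int_0^\infty r^{p-1}\rho(2r)\dd r\Big/\int_0^\infty r^{p-1}\rho_D(r)\dd r .
\]
The logarithmic derivatives of $\rho(2r)$ and $\rho_D(r)$ are
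$-(1-e^{-2r})/(2r)$ and $-I_1/(r(I_0+I_1))$. The first is the smaller exactly when
$I_1(r)<I_0(r)\tanh r$. This inequality follows by integrating
\[
\cos\theta\,\sinh(r\cos\theta)<\tanh r\,\cosh(r\cos\theta)
\]
over $0<\theta<\pi$. So $\rho(2r)<\rho_D(r)$ for $r>0$, and $\kappa(p)<1$.

Next, $\kappa(\frac12)=\frac12\sqrt\pi\,c_0<1$. For $p>\frac12$, an integration by
parts gives
\[
\kappa(p)=\frac{2\sqrt\pi\,pJ(p)}{\Gamma(p-\frac12)}=\E\chi(\xi_{p-1/2}),\qquad
\chi(x):=\sqrt{\pi x}\,\cosh\bigl(\tfrac12E_1(x)\bigr),
\]
where $\xi_a$ has the Gamma distribution with shape $a$. We have
$\chi(0+)=\kappa(\frac12)$ and
\[
\frac{\chi'(x)}{\chi(x)}=\frac{1-e^{-x}\tanh(\frac12E_1(x))}{2x}>0 .
\]
The variables $\xi_a$ increase stochastically with $a$ and tend to $0$ as
$a\to0$. Hence $\kappa$ is continuous and strictly increasing on $[\frac12,1]$.
Finally, $\kappa(1)=\int_0^\infty e^{-x}\cosh(\frac12E_1(x))\dd x>1$. So
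$\kappa(p)=1$ has exactly one solution, and this equation is \eqref{pstar}.
\end{proof}

\subsection{Numerical values}\label{S:num}
By \eqref{rho},
\[
\phi(x)=\frac{c_0}{2\sqrt x\,\rho(x)}-\frac{\sqrt x\,\rho(x)}{2c_0},
\]
and both $\rho$ and $1/\rho$ are entire. So the part of $J(p)$ from $[0,1]$ can be
integrated term by term. On $[1,\infty)$ the power series of $\sinh$ converges
rapidly. This gives $J(0)\approx-1.490$, $\kappa(0.8)\approx0.999$ and
$\kappa(1)\approx1.201$, and then $\sigma_G^2\approx0.630$ and $p^*\approx0.801$.
These decimals are not certified by error bounds, and no proof depends on them.

\end{document}
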